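\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\dx}{\,{\rm d}x}
\newcommand{\ve}{\varepsilon}

\title{A short proof of the existence and instability of blowing-up steady states for the Shigesada--Kawasaki--Teramoto model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Shigesada--Kawasaki--Teramoto competition model with one large cross-diffusion coefficient, together with its second shadow system. Kuto and Wu \cite{KW} showed that the shadow system has two branches of unstable positive steady states blowing up at each simple positive Neumann eigenvalue, and that these branches persist in the original model. We give a short, self-contained proof of their main theorems under the same hypotheses. Multiplication by one explicit linear operator turns both systems into a single polynomial equation with a nondegenerate zero at the blow-up point. The instability then follows from the homogeneity of the limiting equation in the second species. No Lyapunov--Schmidt reduction is needed. The proof also gives analytic branches and a lower bound of explicit order for the admissible cross-diffusion.
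\end{abstract}

\section{Introduction}
We study the Shigesada--Kawasaki--Teramoto (SKT) competition system
\begin{equation}\label{SKT}
\begin{cases}
u_t=d_1\Delta[(1+\alpha v)u]+u(a_1-b_1u-c_1v)&\mbox{in }\Omega\times(0,T),\\
v_t=d_2\Delta[(1+\beta u)v]+v(a_2-b_2u-c_2v)&\mbox{in }\Omega\times(0,T),\\
\partial_\nu u=\partial_\nu v=0&\mbox{on }\partial\Omega\times(0,T),
\end{cases}
\end{equation}
introduced in \cite{SKT} to describe the spatial segregation of two species with densities $u$ and $v$. The habitat $\Omega\subset\mathbb R^N$ is a smooth bounded domain with outer normal $\nu$. The constants $a_i,b_i,c_i,d_i$ are positive, and $\alpha>0$, $\beta\ge0$ are the cross-diffusion coefficients.

Lou and Ni \cite{LN} derived three shadow systems for the steady states of \eqref{SKT} as $\alpha\to\infty$. In the first, $uv$ is constant. In the second, $d_1$ stays bounded and $\alpha v$ has a finite limit $w$. Its time-dependent form is
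\begin{equation}\label{shadow}
\begin{cases}
u_t=d_1\Delta[(1+w)u]+u(a_1-b_1u)&\mbox{in }\Omega\times(0,T),\\
w_t=d_2\Delta[(1+\beta u)w]+w(a_2-b_2u)&\mbox{in }\Omega\times(0,T),\\
\partial_\nu u=\partial_\nu w=0&\mbox{on }\partial\Omega\times(0,T).
\end{cases}
\end{equation}
The third is the limit of the second as $d_1\to\infty$.

All three have been studied for $d_2$ slightly below $a_2/\lambda_j$, where $\lambda_j>0$ is a Neumann eigenvalue of $-\Delta$. For the first system, Lou, Ni and Yotsutani \cite{LNY1,LNY2} found steady states whose $u$ component approaches a multiple of $1/(1+\mu\varphi_j)$, with $\varphi_j$ the eigenfunction; see \cite{LNY2,NWX} for their stability. For the third system, Li and Wu \cite{LW} obtained unstable branches bifurcating from infinity when $\beta=0$, and an extension to $\beta>0$ due to Tang is described in \cite{KW}. For \eqref{shadow} on an interval with $\beta=0$, Kuto \cite{Ku} found a branch along which $w$ blows up.

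Kuto and Wu \cite{KW} treated \eqref{shadow} for all $d_1>0$, $\beta\ge0$ and $N\le4$, when $a_1/a_2>b_1/b_2$ and $\lambda_j$ is simple. They make the stationary problem semilinear by a nonlinear change of unknowns, and expand its inverse in $\ve=a_2/\lambda_j-d_2$. A Lyapunov--Schmidt reduction, supported by a lemma from \cite{LNY2}, gives the steady states. A second reduction, which requires the entries of the linearized system, gives an unstable eigenvalue. Both reductions are then perturbed in $1/\alpha$ to reach \eqref{SKT}. We know of no other proof of these results.

Here we keep the unknowns $u$ and $z=\ve w$, in which the equations are polynomial. We multiply the evolution system by $\ve I+\Pi$, where $\Pi$ is a fixed projection of rank two. Both \eqref{SKT} and \eqref{shadow} then take the form
\[
M_\ve U_t=\ve F(U,\ve,\kappa),\qquad U=(u,z),
\]
with $\kappa=1/(\alpha\ve^2)$ and $\kappa=0$, respectively. At $\ve=\kappa=0$ the map $F$ has an explicit zero $(u_0,z_0)$, and
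\[
F((u_0,rz_0),0,0)=(r-1)\lambda_jM_0(0,z_0)\qquad(r\in\mathbb R).
\]
Differentiating in $r$ gives the unstable eigenpair of the limit, and also half of the proof that the zero is nondegenerate. The other half is an algebraic identity for the logistic term, which replaces the lemma of \cite{LNY2}. Since $M_0$ has rank one, the eigenpair persists without any further nondegeneracy check.

The scaling $z=\ve w$ and the form of the results come from \cite{KW}. The profiles $1/(1+\mu\varphi_j)$, the equation selecting $\mu$ and the role of $N\le4$ go back to \cite{LNY2}. Rescaling the cokernel part of an equation by the small parameter is a known device. It appears in Mawhin's continuation theory \cite{GM}, and Kamenskii, Makarenkov and Nistri \cite{KMN} use such a scaling to avoid a Lyapunov--Schmidt reduction in finite dimensions. Our contribution is to observe that for the SKT system one fixed projection annihilates the whole nonlinear leading part, and that after applying it to the time derivative as well, the instability can be read off from homogeneity.

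\section{Setting of the problem and main results}
Fix $d_1>0$ and $\beta\ge0$. Throughout the paper we assume that
\begin{equation}\label{hyp}
N\le4,\qquad \frac{a_1}{a_2}>\frac{b_1}{b_2},\qquad \lambda=\lambda_j>0\ \mbox{is simple},\qquad d_2=\frac{a_2}{\lambda}-\ve .
\end{equation}
We write $\langle\cdot,\cdot\rangle$ for the inner product of $L^2(\Omega)$ and $\overline g$ for the mean of $g$ over $\Omega$. Let $\varphi$ be a Neumann eigenfunction for $\lambda$ with $\langle\varphi,\varphi\rangle=1$; note that $\overline\varphi=0$. For a fixed $\gamma\in(0,1)$ put
\[
X=\{U\in C^{2,\gamma}(\overline\Omega)^2:\ \partial_\nu U=0\mbox{ on }\partial\Omega\},\qquad Y=C^{0,\gamma}(\overline\Omega)^2 .
\]
We use the abbreviations
\[
f(u)=u(a_1-b_1u),\qquad K=\frac{a_1}{b_1},\qquad u_*=\frac{a_2}{b_2},\qquad k=\frac{a_2\beta+b_2}{d_1\lambda}.
\]
The second condition in \eqref{hyp} says that $K>u_*$.

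Let $J=(-1/\max\varphi,\,-1/\min\varphi)$, the set of $\mu$ for which $1+\mu\varphi>0$ on $\overline\Omega$. For $\mu\in J$ define
\[
q_\mu=\frac{u_*}{1+\mu\varphi},\qquad H(\mu)=\int_\Omega f(q_\mu)\dx .
\]
Lemma \ref{profile} will show that $H$ has exactly two zeros $\mu^-<0<\mu^+$. Let $\mu_0$ be either of them, and set
\begin{equation}\label{U0}
u_0=q_{\mu_0},\qquad z_0=\frac{s_0}{u_0}=\frac{b_2}{a_2}s_0(1+\mu_0\varphi),
\end{equation}
where
\begin{equation}\label{s0}
s_0=\frac{ku_*}{\lambda\mu_0^2}\int_\Omega\bigl[u_*(a_1-b_1u_0)+d_1\lambda(u_0-u_*)\bigr]\dx .
\end{equation}
The same lemma gives $s_0>0$. The constants $\mu_0$ and $s_0$ are those denoted by $\mu^\pm_{j,0}$ and $s^\pm_{j,0}$ in \cite{KW}.

The following four theorems hold under \eqref{hyp}, for each choice of $\mu_0$ and a sufficiently small $\delta>0$.

\begin{thm}\label{branch}
For $0<\ve\le\delta$, the shadow system \eqref{shadow} has a nonconstant positive steady state $(u_\ve,w_\ve)$. The map $\ve\mapsto(u_\ve,\ve w_\ve)\in X$ extends real-analytically to $[-\delta,\delta]$, with value $(u_0,z_0)$ at $\ve=0$. In particular the branch is unbounded, and $w_\ve$ blows up like $z_0/\ve$.
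\end{thm}

The structure of the branch is described in \cite{KW} by means of
\begin{equation}\label{Phi}
\Phi_\ve=(\phi_\ve,\psi_\ve)=\bigl(\ve(1+w_\ve)u_\ve,\ \ve(1+\beta u_\ve)w_\ve\bigr)
\end{equation}
and the operator $\mathcal L:X\to Y$ given by
\[
\mathcal L(\phi,\psi)=(\Delta\phi,\ \Delta\psi+\lambda\psi-\lambda\rho\phi),\qquad \rho=\beta+b_2/a_2 .
\]

\begin{thm}\label{expansion}
There are analytic functions $s(\ve),\mu(\ve)\in\mathbb R$ and $\Phi^*(\ve)\in X_0:=X\cap{\rm Range}(\mathcal L)$ on $[0,\delta]$ such that
\[
\Phi_\ve=s(\ve)\Bigl(1,\ \rho+\frac{b_2}{a_2}\mu(\ve)\varphi\Bigr)+\ve\Phi^*(\ve).
\]
They satisfy $s(0)=s_0$ and $\mu(0)=\mu_0$, and $\Phi^*(0)$ is the unique solution in $X_0$ of
\begin{equation}\label{corr}
-\mathcal L\Phi^*(0)=\Bigl(\frac{f(u_0)}{d_1},\ \lambda\rho u_0+\frac{\lambda^2b_2}{a_2^2}s_0\mu_0\varphi\Bigr).
\end{equation}
\end{thm}

A steady state is called \emph{spectrally unstable} if the linearized system has an eigenvalue with positive real part.

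\begin{thm}\label{unstable}
For $0<\ve\le\delta$, the steady state $(u_\ve,w_\ve)$ of \eqref{shadow} is spectrally unstable. Its linearization has a real eigenvalue $\ve\Lambda_\ve>0$, where $\Lambda_\ve\to\lambda$ as $\ve\to0$.
\end{thm}

\begin{thm}\label{full}
For $0<\ve\le\delta$ and $\alpha\ge1/(\delta\ve^2)$, the SKT system \eqref{SKT} has a nonconstant, positive, spectrally unstable steady state $(u_{\ve,\alpha},v_{\ve,\alpha})$. It depends analytically on $(\ve,\alpha)$, and
\begin{equation}\label{rate}
\bigl\|\bigl(u_{\ve,\alpha}-u_\ve,\ \ve(\alpha v_{\ve,\alpha}-w_\ve)\bigr)\bigr\|_X\le\frac{C}{\alpha\ve^2}
\end{equation}
with $C$ independent of $\ve$ and $\alpha$. In particular $(u_{\ve,\alpha},\alpha v_{\ve,\alpha})\to(u_\ve,w_\ve)$ uniformly on $\overline\Omega$ as $\alpha\to\infty$.
\end{thm}

\begin{remark}
These statements contain Theorems 2.1--2.4 of \cite{KW}. There the dependence on $\ve$ is $C^1$, and \eqref{SKT} is treated for $\ve>\underline\ve>0$ and $\alpha$ above an unspecified threshold depending on $\underline\ve$. By Theorem \ref{full}, one may take $1/(\delta\underline\ve^2)$ for this threshold.
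\end{remark}

Section 3 constructs the steady states, Section 4 finds the unstable eigenvalue, and Section 5 reads off the result for \eqref{SKT}. The only general tools used in the proofs are Schauder theory for the Neumann Laplacian and the analytic implicit function theorem. The latter says that the zeros of an analytic map between Banach spaces form an analytic graph over the parameters, near any zero at which the derivative in the unknown is an isomorphism.

\section{Existence of the solution branches near the blow-up points}

\subsection{A regular form of the system}
In \eqref{SKT} put $z=\ve\alpha v$ and $\kappa=1/(\alpha\ve^2)$. In \eqref{shadow} put $z=\ve w$ and $\kappa=0$. With $U=(u,z)$ and $D_\ve={\rm diag}(\ve,1)$, both systems become
\begin{equation}\label{scaled}
D_\ve U_t=G(U)+\ve R(U,\ve,\kappa),
\end{equation}
where
\begin{align*}
G(U)&=\begin{bmatrix}d_1\Delta(uz)\\[1mm] \frac{a_2}{\lambda}\Delta(z+\beta uz)+a_2z-b_2uz\end{bmatrix},\\[1mm]
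R(U,\ve,\kappa)&=\begin{bmatrix}d_1\Delta u+f(u)-\ve\kappa c_1uz\\[1mm] -\Delta(z+\beta uz)-\kappa c_2z^2\end{bmatrix}.
\end{align*}
For every $U\in X$, integration by parts shows that the components of $G(U)$ satisfy
\[
\overline{G_1}=0,\qquad \langle G_1,\varphi\rangle=-d_1\lambda\langle uz,\varphi\rangle,\qquad
\langle G_2,\varphi\rangle=-(a_2\beta+b_2)\langle uz,\varphi\rangle .
\]
Hence
\begin{equation}\label{Pi}
\Pi G\equiv0,\qquad\mbox{where}\quad \Pi(y_1,y_2):=\bigl(\overline{y_1},\ \langle y_2-ky_1,\varphi\rangle\varphi\bigr).
\end{equation}
Since $\Pi^2=\Pi$, the operator $\ve I+\Pi$ is invertible on $Y$ for $\ve>0$. Applying it to \eqref{scaled}, we obtain the equivalent system
\begin{equation}\label{regular}
M_\ve U_t=\ve F(U,\ve,\kappa),
\end{equation}
where
\[
M_\ve=(\ve I+\Pi)D_\ve,\qquad F=G+(\ve I+\Pi)R .
\]
The map $F:X\times\mathbb R^2\to Y$ is a continuous polynomial, so it is analytic, also at $\ve=0$. The operator $M_0$ has rank one:
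\begin{equation}\label{M0}
M_0(\xi,\zeta)=(0,\langle\zeta,\varphi\rangle\varphi).
\end{equation}

\subsection{The limiting equation at $\ve=\kappa=0$}
\begin{lem}\label{profile}
The function $H$ has exactly one negative and one positive zero in $J$. At either zero $\mu_0$ we have $H'(\mu_0)\ne0$ and $s_0>0$.
\end{lem}

\begin{proof}
Since $u_*<K$, we have $H(0)>0$. Let $\mu_1$ be an endpoint of $J$. The function $1+\mu_1\varphi\ge0$ vanishes at some $x_0\in\overline\Omega$, and so does its gradient. (If $x_0\in\partial\Omega$, the tangential derivatives vanish by minimality, and the normal derivative by the boundary condition.) Thus $1+\mu_1\varphi\le C|x-x_0|^2$. As $N\le4$, we have $\int_\Omega|x-x_0|^{-4}\dx=\infty$, so Fatou's lemma gives $\int_\Omega q_\mu^2\dx\to\infty$ as $\mu\to\mu_1$. Because $f(q)\le b_1(K^2-q^2)/2$, it follows that $H(\mu)\to-\infty$. Hence $H$ has a zero of each sign.

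For $q=q_\mu$ we have $u_*\mu\,\partial_\mu q=q(q-u_*)$ and $f'(q)=b_1(K-2q)$. Multiply the identity
\[
(K-2q)(q-u_*)=(3K-2u_*)(K-q)-2(K-q)^2-K(K-u_*)
\]
by $b_1q$ and integrate. The result is
\[
u_*\mu H'(\mu)=(3K-2u_*)H(\mu)-b_1\int_\Omega q\bigl[2(K-q)^2+K(K-u_*)\bigr]\dx .
\]
So $\mu H'(\mu)<0$ at every zero of $H$. In particular there is only one zero of each sign.

Finally, $u_0$ is nonconstant, so Jensen's inequality gives
\[
\overline{u_0}>1\big/\,\overline{(1/u_0)}=u_*,\qquad f(\overline{u_0})>\overline{f(u_0)}=0 .
\]
The second inequality means that $a_1-b_1\overline{u_0}>0$. Both terms in \eqref{s0} therefore have positive integral.
\end{proof}

\begin{lem}\label{key}
Let $U_0=(u_0,z_0)$, $V_0=(0,z_0)$ and $L=F_U(U_0,0,0)$. Then
\begin{equation}\label{pair}
F(U_0,0,0)=0,\qquad LV_0=\lambda M_0V_0\ne0,
\end{equation}
and $L:X\to Y$ is an isomorphism.
\end{lem}

\begin{proof}
By \eqref{U0},
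\begin{equation}\label{z0}
u_0z_0=s_0,\qquad \frac{a_2}{\lambda}(\Delta+\lambda)z_0=b_2s_0,
\end{equation}
so $G(u_0,rz_0)=0$ for all $r\in\mathbb R$. Using $\mu_0\varphi=u_*/u_0-1$ and \eqref{s0}, we find
\[
k\langle f(u_0)-d_1\lambda u_0,\varphi\rangle=\frac{\lambda s_0\mu_0}{u_*}=\lambda\langle z_0,\varphi\rangle\ne0 .
\]
Together with $\overline{f(u_0)}=0$ and \eqref{M0}, this yields
\[
F((u_0,rz_0),0,0)=\Pi\bigl(d_1\Delta u_0+f(u_0),\,-r\Delta z_0\bigr)=(r-1)\lambda M_0V_0 .
\]
Evaluating and differentiating at $r=1$ proves \eqref{pair}.

We have $L=G'(U_0)+\Pi R_U(U_0,0,0)$. For $V=(\xi,\zeta)\in X$ put $p=z_0\xi+u_0\zeta$. Then
\begin{equation}\label{Gprime}
G'(U_0)V=\Bigl(d_1\Delta p,\ \frac{a_2}{\lambda}\Delta(\zeta+\beta p)+a_2\zeta-b_2p\Bigr).
\end{equation}
The map $V\mapsto(p,\zeta)$ is an automorphism of $X$, since $U_0\in X$ and $z_0>0$. In the variables $(p,\zeta)$, the operator $L$ is an invertible constant triangular matrix times the isomorphism $\Delta-1:X\to Y$, plus a compact operator. Thus $L$ is Fredholm of index zero, and it suffices to prove that it is injective.

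Let $LV=0$. By \eqref{Pi} we have $\Pi G'(U_0)=0$, so applying $\Pi$ splits this equation into
\[
\Pi R_U(U_0,0,0)V=0,\qquad G'(U_0)V=0 .
\]
By \eqref{Gprime}, $p$ is a constant, say $p=rs_0$. By \eqref{Gprime}, \eqref{z0} and the simplicity of $\lambda$, it follows that $\zeta=rz_0+c\varphi$ for some $c\in\mathbb R$. Hence
\[
\xi=\frac{p-u_0\zeta}{z_0}=-\frac{c\,u_0^2\varphi}{s_0}=\frac{cu_*}{s_0}\,\partial_\mu q_\mu\big|_{\mu=\mu_0}.
\]
The first component of $\Pi R_U(U_0,0,0)V=0$ now reads
\[
0=\int_\Omega f'(u_0)\xi\dx=\frac{cu_*}{s_0}H'(\mu_0).
\]
So $c=0$ by Lemma \ref{profile}, and $V=rV_0$. Then \eqref{pair} forces $r=0$.
\end{proof}

\subsection{Proofs of Theorems \ref{branch} and \ref{expansion}}
By Lemma \ref{key} and the implicit function theorem, there are $\delta>0$ and an $X$-valued map $U(\ve,\kappa)$, analytic near the square $Q=[-\delta,\delta]^2$, such that
\begin{equation}\label{family}
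F(U(\ve,\kappa),\ve,\kappa)=0,\qquad U(0,0)=U_0 .
\end{equation}
We take $\delta$ so small that, on $Q$, both components of $U(\ve,\kappa)$ are positive and nonconstant, and
\[
L_{\ve,\kappa}:=F_U(U(\ve,\kappa),\ve,\kappa)
\]
is invertible.

\begin{proof}[Proof of Theorem \ref{branch}]
Define $(u_\ve,\ve w_\ve)=U(\ve,0)$. The assertions follow from \eqref{family}, because \eqref{regular} with $\kappa=0$ and $\ve>0$ is equivalent to \eqref{shadow}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{expansion}]
In the coordinates $(\phi,\psi-\rho\phi)$ on both $X$ and $Y$, the operator $\mathcal L$ is ${\rm diag}(\Delta,\Delta+\lambda)$. Hence
\[
P(\phi,\psi)=\overline\phi\,(1,\rho)+\langle\psi-\rho\phi,\varphi\rangle(0,\varphi)
\]
is the projection onto ${\rm Ker}(\mathcal L)$ along ${\rm Range}(\mathcal L)$, and $\mathcal L$ is injective on $X_0$. By Theorem \ref{branch}, $\Phi_\ve$ is analytic on $[0,\delta]$, with
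\[
\Phi_0=(s_0,\ z_0+\beta s_0)=s_0\Bigl(1,\ \rho+\frac{b_2}{a_2}\mu_0\varphi\Bigr)\in{\rm Ker}(\mathcal L).
\]
The expansion therefore holds with the analytic functions
\[
s(\ve)=\overline{\phi_\ve},\qquad \mu(\ve)=\frac{u_*\langle\psi_\ve-\rho\phi_\ve,\varphi\rangle}{s(\ve)},\qquad \Phi^*(\ve)=\frac{(I-P)\Phi_\ve}{\ve}.
\]
The stationary equations of \eqref{shadow} can be written as
\[
-\mathcal L\Phi_\ve=\ve\Bigl(\frac{f(u_\ve)}{d_1},\ \lambda\rho u_\ve-\frac{\lambda}{a_2}\Delta\psi_\ve\Bigr).
\]
Dividing by $\ve$ and letting $\ve\to0$ gives \eqref{corr}.
\end{proof}

\section{Instability of the steady states near the blow-up points}
It remains to continue the eigenpair in \eqref{pair}. This is an instance of the classical persistence of a simple eigenvalue \cite{Ka}. Because $M_0$ has rank one, a direct proof takes only a few lines.

\begin{prop}\label{eig}
After decreasing $\delta$, there are analytic functions $\Lambda(\ve,\kappa)>0$ and $V(\ve,\kappa)\in X\setminus\{0\}$ on $Q$, with $\Lambda(0,0)=\lambda$ and $V(0,0)=V_0$, such that
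\begin{equation}\label{eigeq}
L_{\ve,\kappa}V=\Lambda M_\ve V .
\end{equation}
For $\ve>0$, the number $\ve\Lambda(\ve,\kappa)$ is an eigenvalue of the linearization of \eqref{scaled} at $U(\ve,\kappa)$.
\end{prop}

\begin{proof}
The operator $S_{\ve,\kappa}=L_{\ve,\kappa}^{-1}M_\ve$ is bounded on $X$ and analytic in $(\ve,\kappa)$. Put $m(\xi,\zeta)=\langle\zeta,\varphi\rangle/\langle z_0,\varphi\rangle$, so that $m(V_0)=1$. By \eqref{M0} and \eqref{pair},
\[
S_{0,0}V=\lambda^{-1}m(V)V_0\qquad\mbox{for all }V\in X .
\]
Consider, near $(V,\ve,\kappa)=(V_0,0,0)$, the equation
\[
V-\frac{S_{\ve,\kappa}V}{m(S_{\ve,\kappa}V)}=0 .
\]
At $\ve=\kappa=0$ its left-hand side is exactly $V-V_0$. The implicit function theorem thus gives an analytic solution $V(\ve,\kappa)$, and $m(V)=1$. Then \eqref{eigeq} holds with $\Lambda=1/m(S_{\ve,\kappa}V)$. This function equals $\lambda$ at the origin, so it is positive nearby.

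By \eqref{eigeq}, $e^{\ve\Lambda t}V$ solves the linearization of \eqref{regular}. For $\ve>0$ we may cancel the invertible factor $\ve I+\Pi$, so it also solves the linearization of \eqref{scaled}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unstable}]
Take $\Lambda_\ve=\Lambda(\ve,0)$ and write $V(\ve,0)=(\xi,\zeta)$. Since $w=z/\ve$, the pair $(\xi,\zeta/\ve)$ is an eigenfunction of the linearization of \eqref{shadow}, with eigenvalue $\ve\Lambda_\ve$.
\end{proof}

The eigenvalue problem in \cite{KW} is written in the variables \eqref{Phi}. It has the same eigenvalues, because the pointwise map $(u,w)\mapsto(\phi,\psi)$ preserves the Neumann condition and has Jacobian $\ve^2(1+w+\beta u)>0$.

\section{Existence and instability for the SKT model with large cross-diffusion}
The parameter $\kappa$ has been carried along throughout, so no further perturbation argument is required.

\begin{proof}[Proof of Theorem \ref{full}]
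The hypothesis on $\alpha$ says that $\kappa=1/(\alpha\ve^2)$ lies in $(0,\delta]$. Define
\[
(u_{\ve,\alpha},\ \ve\alpha v_{\ve,\alpha})=U(\ve,\kappa).
\]
For this $\kappa$, the system \eqref{regular} is equivalent to \eqref{SKT}. By \eqref{family} we obtain a nonconstant positive steady state, analytic in $(\ve,\alpha)$. By Proposition \ref{eig}, its linearization has the positive eigenvalue $\ve\Lambda(\ve,\kappa)$. Finally, \eqref{rate} is the estimate $\|U(\ve,\kappa)-U(\ve,0)\|_X\le C\kappa$, which holds with $C=\max_Q\|\partial_\kappa U\|_X$.
\end{proof}

\begin{remark}
The assumption $N\le4$ was used only to produce a zero of $H$. In any dimension, under the other assumptions in \eqref{hyp}, all four theorems hold for every zero $\mu_0\in J$ of $H$.
\end{remark}

\end{document}
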